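\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A strong-type Szemer\'edi theorem along power curves]{A strong-type Szemer\'edi theorem along power curves for sets of positive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta_1,\dots,\beta_k$ be distinct positive numbers and let $\bv_1,\dots,\bv_k\in\R^d$. We prove that every set $A\subseteq[0,1]^d$ of positive measure has a single point $x$ from which the pattern $x+a_1u^{\beta_1}\bv_1,\dots,x+a_ku^{\beta_k}\bv_k$ can be completed inside $A$ for all coefficients $a_1,\dots,a_k$ in any prescribed compact subinterval of $(0,\infty)$. The gap $u$ is bounded below explicitly in terms of $|A|$ and that interval. In sets of positive upper Banach density one point also serves an arbitrarily long range of large scales. This gives strong-type forms of Bourgain's nonlinear Roth theorem, of the nonlinear corners theorem, and of their analogues with any number of points.
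\end{abstract}

\maketitle

\section{Introduction}

A density theorem says that all sufficiently large subsets of Euclidean space contain a given finite pattern. If the pattern depends on parameters, one can ask for more, namely for one point of the set at which copies begin for all values of the parameters. The model for such \emph{strong-type} statements is Bourgain's theorem on pinned distances \cite[Theorem~1$'$]{B1}, which Huckaba, Lyall, and Magyar \cite{HLM} extended to simplices of codimension at least two. Here we are concerned with curved patterns.

Much is known when the coefficients are fixed. Bourgain \cite{B3} found the progression
\begin{equation}\label{roth}
x,\quad x+u,\quad x+u^2
\end{equation}
in every subset of $[0,1]$ of positive measure, with $u$ bounded below in terms of the measure alone. This \emph{gap bound} is the whole point, since tiny copies of the pattern exist at every point of density. Other polynomials were treated in \cite{DGR}, and Christ, Durcik, and Roos \cite{CDR} handled the corner
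\begin{equation}\label{corner}
(x,y),\quad (x+u,y),\quad (x,y+u^2).
\end{equation}
Longer patterns, given by polynomials of distinct degrees, are covered by the work of Krause, Mirek, Peluse, and Wright \cite{KMPW} and of Kosz, Mirek, Peluse, Wan, and Wright \cite{KMPWW}.

Strong-type theorems for curved patterns were introduced by Durcik, Kova\v{c}, and Stip\v{c}i\'c \cite{DKS}. They studied the two points $(x,y)$ and $(x+u,y+au^\beta)$, $\beta\neq1$, and showed that one starting point works, with a gap bound, for all $a$ in some interval. They proposed larger configurations as the next step. We know of no published result of this kind for three or more points, even for \eqref{roth} or \eqref{corner}. The reason is that two points lead to a linear maximal operator, to which the circular maximal theorem \cite{B2} applies. Longer patterns rest on multilinear smoothing inequalities. These gain a small power of the frequency for each fixed choice of coefficients, and a supremum over the coefficients costs a much larger power.

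Our main result allows any number of points and lets all coefficients vary independently, over a range that is prescribed in advance. Throughout the paper we fix $k\geq2$, distinct numbers $\beta_1,\dots,\beta_k\in(0,\infty)$, and vectors $\bv_1,\dots,\bv_k\in\R^d$.

\begin{theorem}\label{thm1}
There is a constant $C$ with the following property. Let $0<\delta\leq1/2$ and $M\geq2$, and let $A\subseteq[0,1]^d$ be measurable with $|A|\geq\delta$. Then there is a point $x\in A$ such that for every $(a_1,\dots,a_k)\in[1/M,M]^k$ we have
\begin{equation}\label{pattern}
x+a_1u^{\beta_1}\bv_1,\ \dots,\ x+a_ku^{\beta_k}\bv_k\in A
\end{equation}
for some
\[ u\geq\exp\big(-C(\log M)^{12k}\delta^{-12(k+1)}\big). \]
\end{theorem}

For $d=1$ this covers the progressions $x,x+a_1u,\dots,x+a_ku^k$. For $d=k$ and the standard basis it covers the higher-dimensional versions of \eqref{corner}. The exponents need not be integers. For fixed $M$ the gap has the same form $\exp(-\delta^{-O(1)})$ as the one obtained for two points in \cite{DKS}. Their theorem is not formally a special case of ours, because their second point is not displaced in a fixed direction.

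The directions $\bv_j$, unlike the lengths, cannot be allowed to vary. As explained in \cite[Section~1]{DKS}, there is a Nikodym set of full measure in the unit square such that, through each of its points, the lines in a dense set of directions contain no other point of the set. We do not know what happens when two exponents coincide. In that case even the statement with fixed coefficients includes Roth's theorem on arithmetic progressions.

There is also a version for large scales. Write
\[ \overline{\delta}(A):=\limsup_{R\to\infty}\,\sup_{z\in\R^d}R^{-d}\,\big|A\cap(z+[0,R]^d)\big| \]
for the upper Banach density of a measurable set $A\subseteq\R^d$.

\begin{theorem}\label{thm2}
Let $A\subseteq\R^d$ be measurable with $\overline{\delta}(A)>0$ and let $M\geq2$. Then there is $r_0>0$ with the following property. For every $r_1>r_0$ there is a point $x\in A$ such that, for all $r\in[r_0,r_1]$ and all $(a_1,\dots,a_k)\in[1/M,M]^k$, \eqref{pattern} holds with some $u\in[r,2r]$.
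\end{theorem}

The proof has two parts. The first is a smoothing inequality for two functions, with the supremum over the coefficients inside the integral. Two applications of the Cauchy--Schwarz inequality turn it into a question about one function on the plane and a two-dimensional family of curves. A highly oscillatory function can have large averages along a one-dimensional family of curves, but not along a larger one. This last fact is due, in several forms, to Gan, Guo, and Wang \cite{GGW}, Zahl \cite{Z}, and Chen, Guo, and Yang \cite{CGY}. For two functions and fixed coefficients, see \cite{CDR,CZ,HL}.

The second part passes from two functions to $k$ functions. We do not prove a $k$-linear smoothing inequality, and we use neither Gowers norms nor degree lowering. Instead we run the heat flow on all the functions together. The change in the pattern count is then a sum of interactions of pairs, up to a cubic error, as in It\^o's formula. The error matters only if two of the functions have a sizable jump at matching frequencies. Because the exponents are distinct, the meaning of ``matching'' shifts with the scale of $u$, and so this can happen at only a few scales. The idea that pairwise independence suffices for functions without large jumps is borrowed from Mossel's work on low influences \cite{Mos}. The heat flow was used for density theorems in \cite{Kov}, and the different speeds of the powers $u^{\beta_j}$ were exploited for ergodic averages in \cite{Fra}. The pigeonholing over blocks of scales goes back to \cite{B1}.

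\section{Analytical reformulation}

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\leq CY$, where $C$ depends only on the exponents and on auxiliary constants that are fixed in terms of them. In Section~\ref{sec5} it may also depend on $d$ and the $\bv_j$. All functions are Borel, and all Hilbert spaces are real and separable.

Let $\T^k=(\R/2\Z)^k$, with its Haar probability measure. Let $e_1,\dots,e_k$ be the standard basis and let $\phi$ be the standard Gaussian density on $\R$. For a function $F$ on $\T^k$ or on $\R^2$ put
\[ P^j_\tau F(x):=\int_\R F(x+\tau se_j)\phi(s)\,ds. \]
Given $c_1,\dots,c_k>0$, and given $m\in\Z$, $a\in[1,2]^k$, and $u>0$, we write
\[ \ell_j(m):=c_j2^{m\beta_j},\qquad y_j:=x+a_j\ell_j(m)u^{\beta_j}e_j. \]
Both theorems follow from the next statement. It says that on most blocks of scales the number of patterns starting at a typical point is the expected one, uniformly in the coefficients.

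\begin{proposition}\label{main}
Take functions $f_1,\dots,f_k\colon\T^k\to[-1,1]$ and integers $m_0<m_1<\dots<m_J$. For $1\leq\nu\leq J$ set
\[ \mathcal{E}_\nu:=\int_{\T^k}\sup_{\substack{m_{\nu-1}<m\leq m_\nu\\ a\in[1,2]^k}}\Big|\int_1^2\prod_{j=1}^kf_j(y_j)\,du-\prod_{j=1}^kP^j_{\ell_j(m_\nu)}f_j(x)\Big|\,dx. \]
Then $\frac1J\sum_{\nu=1}^J\mathcal{E}_\nu\lesssim J^{-1/12}$, uniformly in $c_1,\dots,c_k$.
\end{proposition}

The inner integral is continuous in $a$, because dilations act continuously on $L^1(\R)$. So the supremum can be taken over a countable set, and the same remark applies below.

The input concerning two functions is the following.

\begin{proposition}\label{two}
Let $\beta_1\neq\beta_2$ be positive. There is $c>0$ such that for all functions $F,G$ from $\R^2$ to the unit ball of a Hilbert space and all $0<\eps\leq1$,
\[ \int_{[0,1]^2}\sup_{a,U}\Big|\int_U\big\langle(F-P^1_\eps F)(x+a_1u^{\beta_1},y),\,G(x,y+a_2u^{\beta_2})\big\rangle\,du\Big|\,dx\,dy\lesssim\eps^c. \]
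The supremum is over $a\in[1,2]^2$ and intervals $U\subseteq[1,2]$.
\end{proposition}

We prove Proposition~\ref{two} first.

\section{Proof of Proposition \ref{two}}

\subsection{Averages along polynomial graphs}
The next lemma is a form of the local smoothing estimate of \cite{CGY}. We include a proof of the version we need.

\begin{lemma}\label{poly}
Let $D\geq1$, $q=D(D+1)$, and $\lambda\geq2$. Suppose that $|\Phi|\leq1$ on $[0,1]\times\R$ and that each $\Phi(s,\cdot)$ has spectrum in $\{\lambda/2\leq|\eta|\leq2\lambda\}$. For $p\in\R^{D+1}$ put
\[ T(p):=\int_0^1\Phi(s,p_0+p_1s+\dots+p_Ds^D)\,ds. \]
If $w$ is a Schwartz function with compact spectrum, then $\|wT\|_q^q\lesssim_{D,w}\lambda^{-D+1/4}$.
\end{lemma}

\begin{proof}
We use the decoupling theorem of Bourgain, Demeter, and Guth \cite{BDG}. Combined with H\"older's inequality, it says the following. Let $q\geq j(j+1)$, and divide $[0,1]$ into equal intervals $I_1,\dots,I_R$. If $h_l\in L^q(\R^j)$ has spectrum in the $O(R^{-j})$-neighborhood of $\{(\sigma,\dots,\sigma^j):\sigma\in I_l\}$, then
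\begin{equation}\label{bdg}
\Big\|\frac1R\sum_lh_l\Big\|_q^q\lesssim R^{-j(j+1)/2+1/8}\,\frac1R\sum_l\|h_l\|_q^q.
\end{equation}
By Fubini's theorem, \eqref{bdg} also holds for functions on $\R^{D+1}$ whose spectra are sent into these neighborhoods by one linear surjection $\R^{D+1}\to\R^j$.

Fix a multiple $N$ of $D!$ with $N\geq8Dq$, and put $R=\lfloor\lambda^{1/N}\rfloor$. A smooth partition of unity splits $\Phi$ into $O(R^D)$ bounded pieces. Each has spectrum in a set $\{|\eta/\eta_0-1|\leq R^{-D}\}$ with $|\eta_0|\sim\lambda$. Fix one piece, and let $T_I$ be defined like $T$, but with this piece and with the average over $s\in I$. The spectrum of $wT_I$ lies within $O(1)$ of
\[ \{\eta(1,s,\dots,s^D):s\in I,\ |\eta/\eta_0-1|\leq R^{-D}\}. \]

Let $1\leq i\leq N$, let $I=[s_0,s_0+R^{1-i}]$, and put $j=j(i):=\min\{D,\lfloor N/i\rfloor\}$. There is a linear surjection of norm $O(R^{(i-1)j}/\lambda)$ that sends $\eta_0(1,s,\dots,s^D)$ to $(\sigma,\dots,\sigma^j)$, where $\sigma=R^{i-1}(s-s_0)$. As $ij\leq N$, this norm is $O(R^{-j})$. Hence \eqref{bdg} applies to the functions $wT_{I'}$, where $I'$ runs over the $R$ equal parts of $I$.

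We do this for $i=1,\dots,N$ in turn, and at the end we use the trivial bound $\|wT_I\|_q\lesssim1$. Since
\[ \sum_{i=1}^N\frac{j(i)(j(i)+1)}2=\sum_{j=1}^Dj\,\#\{i\geq1:i\leq N/j\}=ND, \]
we obtain $\|wT\|_q^q\lesssim R^{Dq}R^{-ND+N/8}\lesssim\lambda^{-D+1/4}$.
\end{proof}

\subsection{A six-parameter family of curves}
Put $\beta=\beta_2/\beta_1\neq1$ and fix a large constant $K$. Let $\Omega$ be the compact polytope of all $(\pi,t)$, $\pi=(x_1,b_1,\kappa_1,x_2,b_2,\kappa_2)$, with
\[ x_i\in[0,1],\qquad b_i\in[0,K],\qquad\kappa_i\in[1/K,K],\qquad t-x_i\in[1,K]. \]
Define
\begin{equation}\label{hdef}
h_i(t):=x_i+\big(b_i+\kappa_i(t-x_i)^\beta\big)^{1/\beta},\qquad W_\pi:=h_2\circ h_1^{-1}.
\end{equation}
Then $h_i'\sim1$ on $\Omega$. The function $W_\pi(s)$ is real analytic in $(\pi,s)$ near the compact set $\Omega':=\{(\pi,h_1(t)):(\pi,t)\in\Omega\}$. We show that a short arc of the graph of $W_\pi$ essentially determines both $x_1$ and $x_2$.

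\begin{lemma}\label{family}
There is a constant $C_1$ such that the following holds for all small $\ell>0$. Let $g$ be a function on $I=[s_0,s_0+\ell]$ and let $\eta>0$. Consider those $\pi$ for which
\begin{equation}\label{adm}
(\pi,s_0)\in\Omega',\qquad b_1,\,b_2,\,|x_1-x_2|\geq\ell,
\end{equation}
and $\sup_I|W_\pi-g|\leq\eta$. Their coordinates $(x_1,x_2)$ lie in a set of measure $O(\eta^2\ell^{-C_1})$.
\end{lemma}

\begin{proof}
We first claim that if $b_1b_2(x_1-x_2)\neq0$ and $V\in\R^6\setminus\{0\}$, then the directional derivative $\partial_VW_\pi$ does not vanish on any interval. Suppose that it does. Differentiating $W_\pi\circ h_1=h_2$ gives $\partial_Vh_1/h_1'=\partial_Vh_2/h_2'$ on an interval. With $z_i=t-x_i$ we compute
\[ \frac{\partial_{\kappa_i}h_i}{h_i'}=\frac{z_i}{\beta\kappa_i},\qquad\frac{\partial_{b_i}h_i}{h_i'}=\frac{z_i^{1-\beta}}{\beta\kappa_i},\qquad\frac{\partial_{x_i}h_i}{h_i'}=Z_i-1, \]
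where $Z_i:=\kappa_i^{-1}z_i^{1-\beta}(b_i+\kappa_iz_i^\beta)^{1-1/\beta}$. So the six functions $z_i$, $z_i^{1-\beta}$, $Z_i-1$, $i=1,2$, satisfy a nontrivial linear relation. By analyticity it holds for all $t>\max\{x_1,x_2\}$. We may assume that $x_1>x_2$.

Suppose that $\beta$ is not an integer. Expand the relation in powers of $z_1$ as $t\downarrow x_1$. The three functions with index $2$ are analytic at $x_1$. The power $z_1^{1+\beta}$ therefore occurs only in $Z_1$, where its coefficient is a nonzero multiple of $\binom{1-1/\beta}{2}\neq0$. Hence $Z_1-1$ is absent from the relation, and then so is $z_1^{1-\beta}$. What remains of the relation holds for $t>x_2$, and the same argument at $x_2$ removes $Z_2-1$ and $z_2^{1-\beta}$.

Suppose that $\beta\geq2$ is an integer. Then $Z_i$ branches exactly at the $\beta$ complex zeros of $b_i+\kappa_i(t-x_i)^\beta$, and the other four functions are rational. The two sets of zeros have the same cardinality and different barycenters $x_1,x_2$. So each of them contains a point that is not in the other. Analytic continuation around these points shows that $Z_1-1$ and $Z_2-1$ are absent. The functions $z_i^{1-\beta}$ have different poles, so they are absent too.

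In both cases we are left with a relation between $t-x_1$ and $t-x_2$, which is impossible. This proves the claim.

Now we use the \L ojasiewicz inequality \cite[Theorem~6.4]{BM}. It says that if $\varphi$ and $\psi$ are real analytic near a compact semianalytic set, and $\psi$ vanishes at all zeros of $\varphi$ in that set, then $|\psi|^N\lesssim|\varphi|$ there for some $N$. We apply it on $\Omega\times S^5\times[0,\ell_0]$, with $\ell_0$ small, to
\[ \varphi(\pi,t,V,\ell)=\int_0^1\big|\partial_VW_\pi(h_1(t)+\ell\sigma)\big|^2\,d\sigma,\qquad\psi=\ell b_1b_2(x_1-x_2). \]
It follows that under \eqref{adm} we have $\sup_I|\partial_VW_\pi|\gtrsim\ell^{C_0}$ for all unit vectors $V$, where $C_0=2N$.

By Taylor's formula, if $\pi$ and $\pi'$ satisfy \eqref{adm} and $|\pi-\pi'|$ is at most a small multiple of $\ell^{C_0}$, then
\[ \sup_I|W_\pi-W_{\pi'}|\gtrsim\ell^{C_0}|\pi-\pi'|. \]
Cover the parameter set by $O(\ell^{-6C_0})$ balls of that diameter. In each ball, the parameters under consideration form a set of diameter $O(\eta\ell^{-C_0})$. The lemma follows with $C_1=8C_0$.
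\end{proof}

\subsection{Completion of the proof}
A Littlewood--Paley decomposition in the first variable gives $F-P^1_\eps F=\sum_\lambda F_\lambda$, where $\lambda=1,2,4,\dots$ and $|F_\lambda|\lesssim\min\{1,\eps\lambda\}$. The series converges boundedly and almost everywhere on each horizontal line. So it suffices to prove the bound $O(\lambda^{-c})$, for some $0<c<1$ and all large $\lambda$, when $F-P_\eps^1F$ is replaced by a function $F$ with $|F|\leq1$ and with spectrum in $\lambda/2\leq|\xi|\leq2\lambda$ in the first variable.

By a \emph{weight} we mean a function of one variable whose supremum and total variation are $O(1)$. It may depend measurably on the other variables. We denote all weights by $\omega$. Linearize the supremum and the absolute value, and substitute $s=x+a_1u^{\beta_1}$. We have to estimate
\[ \Lambda:=\int_{[0,1]^2}\int\big\langle F(s,y),G\big(x,y+\alpha(x,y)(s-x)^\beta\big)\big\rangle\,\omega(s)\,ds\,dx\,dy. \]
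Here $\alpha\sim1$ is measurable, and $\omega$ is supported where $1\leq s-x\leq K$.

Take $z=y+\alpha(x,y)(s-x)^\beta$ as a variable in place of $s$, and remove $G(x,z)$ by the Cauchy--Schwarz inequality in $(x,z)$. This doubles the variable $y$, and by symmetry we may assume that $y<y'$. After the substitution $z=y'+\alpha(x,y')(t-x)^\beta$ we get
\[ \Lambda^2\lesssim\int_{0<y<y'<1}\int_0^1\int\big\langle F(h(t),y),F(t,y')\big\rangle\,\omega(t)\,dt\,dx\,dy\,dy'. \]
The function $h$ is of the form \eqref{hdef}, with parameters
\begin{equation}\label{params}
x,\qquad b=\frac{y'-y}{\alpha(x,y)},\qquad\kappa=\frac{\alpha(x,y')}{\alpha(x,y)}.
\end{equation}
Next remove $F(t,y')$ by the Cauchy--Schwarz inequality in $(t,y,y')$. This doubles the variable $x$. After the substitution $s=h_1(t)$ we arrive at
\begin{equation}\label{four}
\Lambda^4\lesssim\int_{0<y<y'<1}\int_{[0,1]^2}\Big|\int\Phi(s,W_\pi(s))\,\omega(s)\,ds\Big|\,dx_1\,dx_2\,dy\,dy'.
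\end{equation}
Here $\Phi(s,z):=\langle F(s,y),F(z,y)\rangle$, and $\pi$ consists of the parameters \eqref{params} for $x=x_1$ and $x=x_2$. If $K$ was chosen large enough, then $\omega(s)=0$ unless $(\pi,s)\in\Omega'$.

Fix an integer $D\geq4C_1$ and put $\ell=\lambda^{-1/D}$. The region where one of $b_1,b_2,|x_1-x_2|$ is less than $\ell$ contributes $O(\ell)$ to \eqref{four}. Tile the line by intervals $I=[s_0,s_0+\ell]$, of which $O(1/\ell)$ are relevant, and replace $\omega$ by $\omega(s_0)$ on each of them. This also costs $O(\ell)$.

Now fix $y$, $y'$, and $I$, and consider the pairs $(x_1,x_2)$ for which \eqref{adm} holds. Let $p_\pi$ be the Taylor polynomial of degree $D$ of $\sigma\mapsto W_\pi(s_0+\ell\sigma)$ at $0$. Its error on $[0,1]$ is $O(\ell/\lambda)$, and $\Phi$ is $O(\lambda)$-Lipschitz in its second variable. Therefore
\[ \frac1\ell\int_I\Phi(s,W_\pi(s))\,ds=T(p_\pi)+O(\ell), \]
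where $T$ is the function that Lemma~\ref{poly} associates with $\Phi(s_0+\ell\,\cdot\,,\cdot)$.

Let $\mu$ be the image of the measure $dx_1\,dx_2$ on these pairs under the map $(x_1,x_2)\mapsto p_\pi\in\R^{D+1}$. It is supported in a fixed ball, on which we may assume that $|w|\geq1$. By Lemma~\ref{family}, every ball of radius $1/\lambda$ has $\mu$-measure $O(\lambda^{-2}\ell^{-C_1})=O(\lambda^{-7/4})$. The spectrum of $wT$ lies in a ball of radius $O(\lambda)$, so $|wT|^q$ is dominated by its convolution with $\lambda^{D+1}(1+\lambda|p|)^{-D-2}$. Hence Lemma~\ref{poly} gives
\[ \int|T|^q\,d\mu\lesssim\lambda^{D+1}\lambda^{-7/4}\|wT\|_q^q\lesssim\lambda^{-1/2}. \]
By H\"older's inequality we conclude that $\Lambda^4\lesssim\lambda^{-1/D}+\lambda^{-1/(2q)}$. This proves Proposition~\ref{two}.

\section{Proof of Proposition \ref{main}}

Let $\M_j$ be the Hardy--Littlewood maximal operator in the direction $e_j$. For $h\geq0$ we have
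\begin{equation}\label{marg}
\int_1^2h(y_j)\,du\lesssim\M_jh(x),\qquad P^j_\tau h\lesssim\M_jh,
\end{equation}
uniformly in $m$, $a$, and $\tau$. Put $Q^j_\tau:=\tau\partial_jP^j_\tau$ and
\[ S_j:=\Big(\sum_{l=1}^3\int_0^\infty\big|\tau^l\partial_j^lP^j_\tau f_j\big|^2\,\frac{d\tau}\tau\Big)^{1/2}. \]
The Littlewood--Paley inequality on the circle gives $\|S_j\|_4\lesssim1$. We write $\ell_j$ for $\ell_j(m)$ and
\[ \gamma_j=\gamma_j(u):=a_j\beta_ju^{\beta_j-1}, \]
so that $dy_j/du=\ell_j\gamma_je_j$. Fix $K$ such that $\gamma_j\in[1/K,K]$ whenever $1\leq u\leq2$.

\subsection{Groups of scales}
We may assume that $J$ is large. Let $c$ be an exponent for which Proposition~\ref{two} holds for all ordered pairs $(\beta_i,\beta_j)$ with $i\neq j$. Set
\[ n:=\lfloor J^{1/3}\rfloor,\qquad t_0:=n^{-3},\qquad\eps:=n^{-\max\{4,7/c\}}. \]
Arrange the indices $\nu$ into at least $n^2$ groups of $n$ consecutive indices. Fewer than $n$ indices are left over, and they contribute $O(n^{-2})$ to the average of the $\mathcal{E}_\nu$.

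In a given group, $m$ runs over a range $m_-<m\leq m_+$ of length at least $n$. For a Hilbert-valued function $F$ on $\T^k$ that is used with the direction $e_j$, define
\[ F^-:=P^j_{\eps\ell_j(m_-)}F,\qquad F^+:=P^j_{\ell_j(m_+)/\eps}F. \]
Since $2^{n\beta_j}>\eps^{-2}$, no point belongs to more than two of the intervals $[\eps\ell_j(m_-),\ell_j(m_+)/\eps]$. So the Fourier multipliers of the maps $F\mapsto F^--F^+$ take values in $[0,1]$, and their sum over all groups is at most $2$. It follows that the sum of $\|F^--F^+\|_2^2$ over all groups is at most $2\|F\|_2^2$.

We will apply this to $f_j$ and to two functions $F_j$, $G_j$ defined below, all used with the direction $e_j$. They have $L^4$ norm $O(1)$ and do not depend on the group. Let $\Delta$ be the sum of $\|F^--F^+\|_2$ over these $3k$ functions. Then $\Delta\lesssim1$, and the average of $\Delta$ over the groups is $O(1/n)$. By concavity, it is enough to prove that in each group
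\begin{equation}\label{goal}
\frac1n\sum_\nu\mathcal{E}_\nu\lesssim(n^{-1/2}+\Delta)^{1/2}+(\log n)(n^{-1}+\Delta)^{1/2}.
\end{equation}
From now on the group is fixed. We write $\sup$ for the supremum over $a\in[1,2]^k$ and $m_-<m\leq m_+$. We write $\sup_\nu$ if $m$ is restricted further to $m_{\nu-1}<m\leq m_\nu$.

\subsection{Independence of pairs}

\begin{lemma}\label{pairs}
Let $i\neq j$. Let $F$ and $G$ be Hilbert-valued functions with $\|F\|_4,\|G\|_4\lesssim1$, used with the directions $e_i$ and $e_j$ respectively. For $m\in\Z$ and $\gamma\in[1/K,K]^2$ let $\U_{m,\gamma}$ be bilinear forms of norm $O(1)$ that are $O(n)$-Lipschitz in $\gamma$. Then, with $\gamma=(\gamma_i(u),\gamma_j(u))$,
\begin{multline*}
\int_{\T^k}\sup\Big|\int_1^2\Big(\U_{m,\gamma}\big(F(y_i),G(y_j)\big)-\U_{m,\gamma}\big(F^+(x),G^+(x)\big)\Big)\,du\Big|\,dx\\
\lesssim\frac1n+\|F^--F^+\|_2+\|G^--G^+\|_2.
\end{multline*}
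\end{lemma}

\begin{proof}
Write $\mathcal{T}(F,G):=\int\sup|\int_1^2\U_{m,\gamma}(F(y_i),G(y_j))\,du|\,dx$. H\"older's inequality in $u$ with the exponents $3/2$ and $3$, together with \eqref{marg} and the maximal theorem, gives
\begin{equation}\label{triv}
\mathcal{T}(F,G)\lesssim\min\big\{\|F\|_2\|G\|_4,\ \|F\|_4\|G\|_2\big\}.
\end{equation}

We claim that $\mathcal{T}(F-F^-,G)\lesssim1/n$. The parts of $F$ and $G$ where their norms exceed $n$ have $L^2$ norm $O(1/n)$. So by \eqref{triv} we may assume that $|F|,|G|\leq n$. Round both coordinates of $\gamma$ to a grid of mesh $n^{-2}$. This changes the forms by $O(1/n)$ in norm, which is acceptable by the proof of \eqref{triv}. There are $O(n^4)$ grid points. The set of $u$ that is rounded to a given one is an interval, because $\gamma_i$ and $\gamma_j$ are monotone.

Fix a grid point and fix $m$. The corresponding form is $\langle\,\cdot\,,L\,\cdot\,\rangle$ for an operator $L$ of norm $O(1)$. Apply Proposition~\ref{two} to the functions
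\[ (s,s')\mapsto F(x+s\ell_ie_i+s'\ell_je_j),\qquad(s,s')\mapsto LG(x+s\ell_ie_i+s'\ell_je_j), \]
and average over $x\in\T^k$. The resulting bound is $O\big(n^2(\eps2^{-(m-m_-)\beta_i})^c\big)$. Summing over $m>m_-$ and over the grid gives $O(n^6\eps^c)=O(1/n)$, as claimed.

In the same way $\mathcal{T}(F^-,G-G^-)\lesssim1/n$. By \eqref{triv} we can next replace $F^-,G^-$ by $F^+,G^+$ at the cost stated in the lemma. Finally, $|F^+(y_i)-F^+(x)|\lesssim\eps\M_i|F|(x)$, and similarly for $G$.
\end{proof}

\subsection{The heat flow}
For $0<t\leq1$ put
\[ f_{j,t}:=P^j_{t\ell_j}f_j,\qquad g_{j,t}:=Q^j_{t\ell_j}f_j,\qquad\Theta(t):=\int_1^2\prod_{j=1}^kf_{j,t}(y_j)\,du. \]
Note that $|g_{j,t}|\lesssim1$. As $t\to0$, $\Theta(t)$ tends to $\Theta(0):=\int_1^2\prod_jf_j(y_j)\,du$.

We first compare $\Theta(t_0)$ with the main term. If $t_0\ell_j(m_-)\leq\tau\leq\ell_j(m_+)$, then $P^j_\tau(f_j-f_j^-)=O(\eps/t_0)$ and $P^j_\tau f_j^+-f_j^+=O(\eps)$. Hence
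\[ |P^j_\tau f_j-f_j^+|\lesssim1/n+\M_j|f_j^--f_j^+|. \]
We also have $f_j^+(y_j)=f_j^+(x)+O(\eps)$. Comparing both terms below with $\prod_jf_j^+(x)$ and using \eqref{marg}, we get
\begin{equation}\label{coarse}
\int_{\T^k}\sup\nolimits_\nu\Big|\Theta(t_0)-\prod_jP^j_{\ell_j(m_\nu)}f_j(x)\Big|\,dx\lesssim\frac1n+\Delta.
\end{equation}

The chain rule and the heat equation give
\[ \frac{d}{du}f_{j,t}(y_j)=\frac{\gamma_j}{t}\,g_{j,t}(y_j),\qquad t\,\partial_tf_{i,t}(y_i)=\frac{t}{\gamma_i}\,\frac{d}{du}g_{i,t}(y_i). \]
Integrating by parts in $u$, we obtain
\begin{equation}\label{ito}
t\,\Theta'(t)=-\sum_{i\neq j}\int_1^2\frac{\gamma_j}{\gamma_i}\,g_{i,t}(y_i)g_{j,t}(y_j)\prod_{l\neq i,j}f_{l,t}(y_l)\,du+O(t).
\end{equation}
We have to integrate this over $0<t<t_0$ against $dt/t$. Fix a pair $i\neq j$ and abbreviate $\Gamma_t(u):=g_{i,t}(y_i)g_{j,t}(y_j)$.

We replace each factor $f_{l,t}$ in \eqref{ito} by the smoother function $f_{l,n^2t}$. By Minkowski's inequality, $\int_0^\infty|P^l_\tau f_l-P^l_{n^2\tau}f_l|^2\,d\tau/\tau\lesssim(\log n)^2S_l^2$. So by the Cauchy--Schwarz inequality and \eqref{marg}, the total error is
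\begin{equation}\label{cubic}
\lesssim(\log n)\,\mathcal{R}_{ij}^{1/2}\sum_l\big(\M_lS_l^2\big)^{1/2}(x),\qquad\mathcal{R}_{ij}:=\int_0^{t_0}\!\int_1^2\Gamma_t(u)^2\,du\,\frac{dt}t.
\end{equation}

After this replacement, $\Gamma_t$ is integrated against a bounded function of $u$ whose derivative is $O(1/(n^2t))$. That function changes by $O(1/n)$ when $u$ is shifted by $th$ with $|h|\leq n$. Averaging over these shifts, we see that the integral in $u$ is
\begin{equation}\label{shift}
\lesssim\int_1^2\Big|\frac1{2n}\int_{-n}^n\Gamma_t(u+th)\,dh\Big|\,du+\frac1n\int_1^2|\Gamma_t(u)|\,du+nt.
\end{equation}
The integral of the middle term against $dt/t$ is $O\big(n^{-1}(\M_iS_i^2)^{1/2}(\M_jS_j^2)^{1/2}\big)$.

For the first term we introduce some notation. Let $H$ be the Sobolev space on $[-Kn,Kn]$ with the norm $\|w\|^2=\frac1n\int(w^2+w'^2)$. Define the \emph{windows} $w_j(p,\tau)\in H$ and bilinear forms $B_\gamma$ on $H$ by
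\[ w_j(p,\tau)(h):=Q^j_\tau f_j(p+\tau he_j),\qquad B_\gamma(w,\tilde w):=\frac1{2n}\int_{-n}^nw(\gamma_ih)\tilde w(\gamma_jh)\,dh. \]
These forms have norm $O(1)$ and are $O(n)$-Lipschitz in $\gamma$. For $|h|\leq n$ we have
\[ y_j(u+th)=y_j(u)+\ell_j\big(t\gamma_j(u)h+O(n^2t^2)\big)e_j, \]
and $\partial_jg_{j,t}=O(1/(t\ell_j))$. So the average in $h$ in \eqref{shift} equals
\[ B_\gamma\big(w_i(y_i,t\ell_i),w_j(y_j,t\ell_j)\big)+O(n^2t). \]
Put
\[ \mathcal{B}_{ij}:=\int_0^{t_0}\!\int_1^2\big|B_\gamma\big(w_i(y_i,t\ell_i),w_j(y_j,t\ell_j)\big)\big|\,du\,\frac{dt}t. \]
We have $n^2t_0=1/n$ and $\|\M_lS_l^2\|_2\lesssim1$. Thus \eqref{coarse}--\eqref{shift} give
\begin{equation}\label{reduced}
\mathcal{E}_\nu\lesssim\frac1n+\Delta+\sum_{i\neq j}\bigg(\int\sup\mathcal{B}_{ij}\,dx+(\log n)\Big(\int\sup\nolimits_\nu\mathcal{R}_{ij}\,dx\Big)^{1/2}\bigg).
\end{equation}
Each of the remaining terms involves only two of the functions.

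\subsection{The term $\mathcal{R}_{ij}$}
Let $G_j(p)$ be the function $\tau\mapsto(Q^j_\tau f_j(p))^2$, viewed as an element of $L^2(d\tau/\tau)$. Then $|G_j|\lesssim S_j$. We have $\mathcal{R}_{ij}=\int_1^2\U_m(G_i(y_i),G_j(y_j))\,du$, where
\[ \U_m(G,\tilde G):=\int_0^{t_0}G(t\ell_i)\,\tilde G(t\ell_j)\,\frac{dt}t. \]
Since $\beta_i\neq\beta_j$, the ratios $\ell_j(m)/\ell_i(m)$ form a nonconstant geometric progression. The Sobolev inequality in the variable $\log\tau$ therefore gives
\[ \sum_{m\in\Z}\big(Q^j_{\tau\ell_j(m)/\ell_i(m)}f_j(p')\big)^2\lesssim S_j(p')^2 \]
for every $\tau>0$. It follows that $\sum_m\U_m(G_i(p),G_j(p'))\lesssim S_i(p)^2S_j(p')^2$, and all terms of this sum are nonnegative. Averaging in $p$ and $p'$, we get
\[ \sum_{m\in\Z}\int\U_m\big(G_i^+(x),G_j^+(x)\big)\,dx\lesssim\int(S_i^2)^+(S_j^2)^+\,dx\lesssim1. \]
The $n$ blocks of the group consist of different values of $m$. So Lemma~\ref{pairs} yields
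\begin{equation}\label{Rbound}
\frac1n\sum_\nu\int\sup\nolimits_\nu\mathcal{R}_{ij}\,dx\lesssim\frac1n+\Delta.
\end{equation}

\subsection{The term $\mathcal{B}_{ij}$}
Let $F_j(p)\in L^2(d\tau/\tau;H\otimes H)$ be the function
\[ \tau\mapsto\frac{w_j(p,\tau)\otimes w_j(p,\tau)}{\|w_j(p,\tau)\|}, \]
where $0/0=0$. Then $|F_j(p)|^2=\int\|w_j(p,\tau)\|^2\,d\tau/\tau$. By Fubini's theorem, $\int|F_j|^2\psi\lesssim\int S_j^2\,\M_j\psi$ for every $\psi\geq0$, and so $\|F_j\|_4\lesssim1$. The forms
\[ \U_{m,\gamma}(F,\tilde F):=\int_0^{t_0}(B_\gamma\otimes B_\gamma)\big(F(t\ell_i),\tilde F(t\ell_j)\big)\,\frac{dt}t \]
satisfy the assumptions of Lemma~\ref{pairs}. With $w_i=w_i(p,t\ell_i)$ and $w_j=w_j(p',t\ell_j)$ we have
\begin{equation}\label{tensor}
\U_{m,\gamma}\big(F_i(p),F_j(p')\big)=\int_0^{t_0}\frac{B_\gamma(w_i,w_j)^2}{\|w_i\|\,\|w_j\|}\,\frac{dt}t\lesssim\int_0^{t_0}|B_\gamma(w_i,w_j)|\,\frac{dt}t.
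\end{equation}
The equality in \eqref{tensor}, the Cauchy--Schwarz inequality, and \eqref{marg} show that
\begin{equation}\label{Bcs}
\mathcal{B}_{ij}^2\lesssim\big(\M_i|F_i|^2\big)^{1/2}\big(\M_j|F_j|^2\big)^{1/2}\int_1^2\U_{m,\gamma}\big(F_i(y_i),F_j(y_j)\big)\,du.
\end{equation}

We claim that for all $m$ and $a$, and almost all $x$,
\begin{equation}\label{claim}
\int_1^2\U_{m,\gamma}\big(F_i^+(x),F_j^+(x)\big)\,du\lesssim n^{-1/2}.
\end{equation}
For $l\in\{i,j\}$ put $L_l=\ell_l(m_+)/\eps$, $\tau_l=t\ell_l/L_l\leq t$, and $\tilde f_l(\sigma)=f_l(x+\sigma L_le_l)$. Write $Q_\tau$ for the one-dimensional version of $Q_\tau^l$, and let $\theta=\phi^{1/2}$. By the inequality in \eqref{tensor} and the Cauchy--Schwarz inequality for the measure $\phi(\sigma)\phi(\sigma')\,d\sigma\,d\sigma'$, the left side of \eqref{claim} is
\[ \lesssim\int_0^{t_0}\!\int_1^2\Big\|\frac1{2n}\int_{-n}^n\theta(\sigma)Q_{\tau_i}\tilde f_i(\sigma+\tau_i\gamma_ih)\;\theta(\sigma')Q_{\tau_j}\tilde f_j(\sigma'+\tau_j\gamma_jh)\,dh\Big\|_{L^2(\R^2)}du\,\frac{dt}t. \]
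As $|\tilde f_l|\leq1$ and $\theta'\in L^2(\R)$, we have
\[ \big\|\theta(\sigma)Q_{\tau_l}\tilde f_l(\sigma+\tau_l\gamma_lh)-Q_{\tau_l}(\theta\tilde f_l)(\sigma+\tau_l\gamma_lh)\big\|_{L^2(d\sigma)}\lesssim nt. \]
So we can move both factors $\theta$ inside the operators $Q$, at the total cost $O(nt_0)$.

Let $\rho_l$ be the squared modulus of the Fourier transform of $\theta\tilde f_l$. Then $\int\rho_l\lesssim1$. By Plancherel's theorem, the square of the new $L^2(\R^2)$ norm is
\[ \lesssim\iint\frac{|\tau_i\xi|^2e^{-\tau_i^2\xi^2}\rho_i(\xi)\;|\tau_j\eta|^2e^{-\tau_j^2\eta^2}\rho_j(\eta)}{1+n^2\big(\tau_i\xi+\tau_j\eta\,\gamma_j/\gamma_i\big)^2}\,d\xi\,d\eta. \]
The ratio $\gamma_j/\gamma_i$ is a multiple of $u^{\beta_j-\beta_i}$, and its derivative has absolute value $\sim1$. Hence the integral over $u\in[1,2]$ of the reciprocal of the denominator is $O(1/(n|\tau_j\eta|))$. We now apply the Cauchy--Schwarz inequality, first in $u$ and then in $t$. The left side of \eqref{claim} is thus
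\[ \lesssim nt_0+n^{-1/2}\Big(\iint|\tau\xi|^2e^{-\tau^2\xi^2}\rho_i(\xi)\,d\xi\,\frac{d\tau}\tau\Big)^{1/2}\Big(\iint|\tau\eta|\,e^{-\tau^2\eta^2}\rho_j(\eta)\,d\eta\,\frac{d\tau}\tau\Big)^{1/2}. \]
Both double integrals are $O(1)$, which proves \eqref{claim}.

From \eqref{Bcs}, \eqref{claim}, Lemma~\ref{pairs}, and the Cauchy--Schwarz inequality in $x$ we get
\[ \int\sup\mathcal{B}_{ij}\,dx\lesssim(n^{-1/2}+\Delta)^{1/2}. \]
Inserting this and \eqref{Rbound} into \eqref{reduced} gives \eqref{goal}. The average of all the $\mathcal{E}_\nu$ is therefore $O(n^{-1/4})=O(J^{-1/12})$, and Proposition~\ref{main} is proved.

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec5}

We first restate Proposition~\ref{main} in terms of sets.

\begin{lemma}\label{sets}
There is a constant $C_2$ with the following property. Let $0<\delta\leq1/2$, $M\geq2$, and $R>0$, and let $A\subseteq[0,R]^d$ be measurable with $|A|\geq\delta R^d$. Let $m_0<\dots<m_J$ be integers such that
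\[ J\geq C_2(\log M)^{12k}\delta^{-12(k+1)},\qquad M\,2^{(m_J+2)\beta_j}<R\quad(1\leq j\leq k). \]
Then there are an index $1\leq\nu\leq J$ and a point $x\in A$ such that, for all $2^{m_{\nu-1}+1}\leq r\leq2^{m_\nu}$ and all $a\in[1/M,M]^k$, \eqref{pattern} holds with some $u\in[r,2r]$.
\end{lemma}

\begin{proof}
We may assume that $A$ is Borel. For $z\in\R^d$ let
\[ E_z:=\Big\{w\in[0,1]^k:R\Big(z+\sum_jw_j\bv_j\Big)\in A\Big\}. \]
Then $\int|E_z|\,dz\geq\delta$, and $E_z$ is empty for $z$ outside a fixed ball. So some $E=E_z$ has measure $|E|\gtrsim\delta$. It suffices to find $\nu$ and $w\in E$ such that, for all $r$ and $a$ as in the lemma, some $u\in[r,2r]$ satisfies
\begin{equation}\label{lifted}
w+R^{-1}a_ju^{\beta_j}e_j\in E\qquad(1\leq j\leq k).
\end{equation}
All these displacements are shorter than $1$, so we may regard $E$ as a subset of $\T^k$. Let $f$ be its indicator function.

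For each $j$ and each $\kappa>0$, the set of $w\in E$ with $\inf_{\tau\leq1}P^j_\tau f(w)<\kappa$ has measure $O(\kappa)$. Indeed, every such point is the center of an open interval parallel to $e_j$, of length at most $2$, in which $E$ has density $O(\kappa)$. On each line, a compact set of such points can be covered by finitely many of these intervals with overlap at most two. Take $\kappa$ to be a small multiple of $\delta$. We obtain a set $E'\subseteq E$ with $|E'|\gtrsim\delta$ such that
\begin{equation}\label{lower}
\prod_{j=1}^kP^j_{\tau_j}f(w)\geq\kappa^k\qquad\text{for }w\in E'\text{ and }\tau_1,\dots,\tau_k\leq1.
\end{equation}

Given $r$ and $a$, write $r=2^m\varrho$ with $m\in\Z$ and $1\leq\varrho<2$. Write also $a_j\varrho^{\beta_j}=2^{n_j}a_j'$ with $n_j\in\Z$ and $a_j'\in[1,2]$. For $u=ru'$, the displacement in \eqref{lifted} is $a_j'\ell_j(m)(u')^{\beta_j}$, where $c_j=2^{n_j}/R$. Only $O((\log M)^k)$ vectors $(n_1,\dots,n_k)$ occur, and $\ell_j(m_J)\leq1$ for each of them.

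Apply Proposition~\ref{main}, with all $f_j=f$, to each of these vectors and add the results. For some $\nu$, the sum of the integrands that define $\mathcal{E}_\nu$ has integral $O((\log M)^kJ^{-1/12})$. If $C_2$ is large, this is less than $\kappa^k$ times the Haar measure of $E'$. So at some $w\in E'$ all these integrands are less than $\kappa^k$. By \eqref{lower}, every integral over $u'\in[1,2]$ that appears in them is positive. This gives \eqref{lifted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Lemma~\ref{sets} with $R=1$ and the least admissible $J$. Let $m_J$ be the largest integer that the lemma allows, so that $|m_J|\lesssim\log M$, and let $m_\nu=m_J-J+\nu$. Taking $r=2^{m_\nu}$, we obtain a point $x$ for which every $a\in[1/M,M]^k$ admits a gap $u\geq2^{m_J-J}$. This is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $\delta=\overline{\delta}(A)/2$ and fix an admissible $J$ for Lemma~\ref{sets}. Suppose that no $r_0$ has the stated property. Then we can choose integers $m_0<m_1<\dots<m_J$, one after another, so that for each $\nu$ no point of $A$ works for the whole range $2^{m_{\nu-1}+1}\leq r\leq2^{m_\nu}$. There is a cube of side $R>M\max_j2^{(m_J+2)\beta_j}$ in which $A$ has density at least $\delta$. Lemma~\ref{sets}, applied to the part of $A$ in this cube, produces a point that works for one of these ranges. This is a contradiction.
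\end{proof}

\end{document}
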